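\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, citecolor=olive, linkcolor=teal]{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\fsig}{s}
\DeclareMathOperator{\ehk}{e_{HK}}
\newcommand{\fm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the equimultiplicity theorem for strongly $F$-regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polstra and Smirnov proved that if the Hilbert--Kunz multiplicity, the
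$F$-signature, a Frobenius Betti number, or a Frobenius Euler characteristic
of an $F$-finite strongly $F$-regular local ring is unchanged by localization
at a prime, then so is every term of the sequence defining it. We give one
short argument for all four invariants, starting from the definition of strong
$F$-regularity. Positivity of the $F$-signature is not assumed. It comes out
of the proof, with no use of completion or structure theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a Noetherian local domain of prime characteristic $p$, and
write $F^e_*R$ for $R$ viewed as a module over itself through the $e$th power
of Frobenius. We assume that $R$ is $F$-finite, so that these modules are
finitely generated. A theorem of Kunz says that they record whether $R$ is
singular.

\begin{theorem}[\cite{Kunz}]\label{Kunz}
For each $e\geq 1$, the $R$-module $F^e_*R$ is free if and only if $R$ is
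regular.
\end{theorem}

A finitely generated $R$-module $M$ can be compared with a free module by
means of the following integers:
\begin{enumerate}
\item its minimal number of generators $\mu(M)$;
\item its free rank $\frk(M)$, the largest $a$ such that $R^{\oplus a}$ is a
direct summand of $M$;
\item its Betti numbers $\beta_i(M)=\dim_k\Tor_i^R(M,k)$;
\item its partial Euler characteristics
$\chi_i(M)=\sum_{j=0}^i(-1)^j\beta_{i-j}(M)$.
\end{enumerate}
If $f$ is one of these functions, put
\[
\nu_e(R)=f(F^e_*R)\qquad\text{and}\qquad
\nu(R)=\lim_{e\to\infty}\frac{\nu_e(R)}{\rank(F^e_*R)}.
\]
The four limits are, in order, the Hilbert--Kunz multiplicity $\ehk(R)$
\cite{Monsky}, the $F$-signature $\fsig(R)$ \cite{SVdB,HL,Tucker}, the
Frobenius Betti number $\beta_i^F(R)$ \cite{AberbachLi}, and the Frobenius
Euler characteristic $\chi_i^F(R)$ \cite{DSPY}.

Equimultiplicity theory asks when $\nu(R)=\nu(R_P)$ for a prime $P$. It was
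begun by Smirnov \cite{SmirnovEqui}, who treated Hilbert--Kunz multiplicity
when $R/P$ is regular. The purpose of this note is to give a simpler proof of
the main theorem of Polstra and Smirnov \cite{PS}.

\begin{Theoremx}[Polstra--Smirnov]\label{main}
Let $R$ be an $F$-finite strongly $F$-regular local ring, let $P$ be a prime
ideal of $R$, and let $f$ be one of $\mu$, $\frk$, $\beta_i$, $\chi_i$, where
$i\geq0$. The following are equivalent:
\begin{enumerate}
\item $\nu(R)=\nu(R_P)$;
\item $\nu_e(R)=\nu_e(R_P)$ for all $e\geq 0$.
\end{enumerate}
\end{Theoremx}

Taking $P=(0)$ recovers their regularity criterion as well.

\begin{Theoremx}[Polstra--Smirnov]\label{regular}
Let $R$ be an $F$-finite strongly $F$-regular local ring and let $i\geq 0$.
The following are equivalent:
\begin{enumerate}
\item $R$ is regular;
\item $\chi_i(F^e_*R)=(-1)^i\rank(F^e_*R)$ for all $e\geq 0$;
\item $\chi_i(F^e_*R)=(-1)^i\rank(F^e_*R)$ for at least one $e\geq 1$;
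\item $\chi_i^F(R)=(-1)^i$.
\end{enumerate}
\end{Theoremx}

The proof in \cite{PS} rests on the observation that a direct summand of one
$F^t_*R$ reappears many times in $F^e_*R$ for large $e$, and we keep this
idea. Polstra and Smirnov count summands of $F^e_*R$ and of its syzygies,
appeal to the Krull--Schmidt theorem over the completion, and argue separately
for each invariant. Their deepest input is the theorem of Aberbach and
Leuschke \cite{AL} that $\fsig(R)>0$. The later account of the $F$-signature
case in \cite[Section~4]{SmirnovSurvey} takes the same route. That survey also
treats Hilbert--Kunz multiplicity in weakly $F$-regular rings, using uniform
convergence and tight closure.

We make two simplifications. The first removes the appeal to \cite{AL}. If $z$
multiplies $F_*R$ into a free submodule, then a short induction shows that
$z^2$ does the same for every $F^e_*R$, and a single splitting of $z^2$ then
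supplies all the summands we need. The closest earlier argument is the first
proof of \cite[Theorem~5.1]{PT} by Polstra and Tucker, and the step of
splitting one uniform element is theirs. They obtain that element by completing
$R$, choosing a generically separable Noether normalization by the
Cohen--Gabber theorem, and applying a discriminant lemma of Hochster and Huneke
\cite[Lemma~2.3]{PT}. Our induction replaces these three steps. Other proofs of
positivity use maximal Cohen--Macaulay modules \cite{Polstra} or Taylor
expansions along a Noether normalization \cite{AA,LP}. The latter give bounds
that are uniform in $p$, which we do not attempt.

The second simplification is to work with the number $|f(M)-f(M_P)|$ instead of
counting summands. For each of the four choices of $f$ this number is additive
on direct sums, so one inequality settles all cases.

Section~\ref{prelim} fixes conventions and contains the induction.
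Theorems~\ref{main} and~\ref{regular} are proved in Section~\ref{equi}. The
associativity formula for $F$-signature in \cite{PS} is independent of these
theorems and is not discussed here.

\section{Preliminary Results}\label{prelim}

\subsection{Roots and strong $F$-regularity}

An $F$-finite strongly $F$-regular local ring is a domain
\cite[Lemma~3.2]{MP}. Apart from this standard fact, and the existence of the
limits that appear in its statement, the proof of Theorem~\ref{main} quotes no
result on rings of prime characteristic.

From now on $R$ is an $F$-finite local domain with fraction field $K$, and we
identify $F^e_*R$ with the ring $R^{1/p^e}$ inside an algebraic closure of $K$.
By definition, $R$ is \emph{strongly $F$-regular} if for each nonzero $c\in R$
there are an integer $n\geq0$ and an $R$-linear map
$\varphi\colon R^{1/p^n}\to R$ with $\varphi(c^{1/p^n})=1$.

Put $r=[K^{1/p}:K]$. For each prime $P$ we have
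$(R^{1/p^e})_P=(R_P)^{1/p^e}$, and both $R^{1/p^e}$ and its localization have
rank $[K^{1/p^e}:K]=r^e$. Taking $p^t$th roots is a ring isomorphism
$R^{1/p^e}\to R^{1/p^{e+t}}$ that carries $R$ onto $R^{1/p^t}$. It therefore
turns $R$-linear maps and decompositions into $R^{1/p^t}$-linear ones.

\subsection{Free submodules}

In the next lemma, a square absorbs the denominators that accumulate when
Frobenius is iterated. This device is familiar from Hochster and Huneke's
construction of test elements \cite[Section~3]{HH}.

\begin{lemma}\label{free}
There is a nonzero $c\in R$ such that for every $e\geq 0$ there is a free
$R$-module $G_e$ of rank $r^e$ with
\[
cR^{1/p^e}\subseteq G_e\subseteq R^{1/p^e}.
\]
\end{lemma}

\begin{proof}
Let $G\subseteq R^{1/p}$ be the $R$-span of a $K$-basis of $K^{1/p}$ chosen
inside $R^{1/p}$. Then $G$ is free of rank $r$. As $R^{1/p}$ is finitely
generated, $zR^{1/p}\subseteq G$ for some nonzero $z\in R$. We show by
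induction on $e$ that $c=z^2$ works, beginning with $G_0=R$.

Let $b_1,\ldots,b_{r^e}$ be a basis of $G_e$. Since $p\geq 2$, the element
$z^{2/p}$ divides $z$ in $R^{1/p}$. Taking $p$th roots in
$z^2R^{1/p^e}\subseteq G_e$ therefore gives
\[
zR^{1/p^{e+1}}\subseteq z^{2/p}R^{1/p^{e+1}}
\subseteq\bigoplus_j R^{1/p}\,b_j^{1/p}.
\]
Multiplying by $z$ once more, we get
\[
z^2R^{1/p^{e+1}}\subseteq\bigoplus_j G\,b_j^{1/p}\subseteq R^{1/p^{e+1}}.
\]
The middle module is free of rank $r^{e+1}$, and we take it to be $G_{e+1}$.
\end{proof}

\section{Equimultiplicity of $F$-invariants}\label{equi}

We first produce the direct summands. The following lemma takes the place of
the Aberbach--Leuschke theorem and of \cite[Lemmas~3.3 and~3.19]{PS}; see also
\cite[Proposition~3.3.1]{SVdB}. It is the only point where strong
$F$-regularity is used.

\begin{lemma}\label{summands}
If $R$ is strongly $F$-regular, then there is an $n\geq0$ such that, for all
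$e,t\geq 0$, the $R$-module $(R^{1/p^t})^{\oplus r^e}$ is a direct summand of
$R^{1/p^{e+n+t}}$.
\end{lemma}

\begin{proof}
Take $c$ and $G_e$ from Lemma~\ref{free}, and choose an $R$-linear map
$\varphi\colon R^{1/p^n}\to R$ with $\varphi(c^{1/p^n})=1$. Let
$b_1,\ldots,b_{r^e}$ be a basis of $G_e$. Taking $p^n$th roots in
$cR^{1/p^e}\subseteq G_e$ shows that we have $R$-linear maps
\[
R^{1/p^{e+n}}\xrightarrow{\ \cdot\, c^{1/p^n}\ }
\bigoplus_j R^{1/p^n}\,b_j^{1/p^n}\longrightarrow R^{\oplus r^e},
\]
where the second applies $\varphi$ to each coefficient. The composite sends
$b_j^{1/p^n}$ to the $j$th standard basis vector. It is therefore surjective,
and so it splits. This is the case $t=0$, and the general case follows by
taking $p^t$th roots.
\end{proof}

\begin{remark}
The case $t=0$ gives $\fsig(R)\geq r^{-n}>0$, which is the positivity theorem
of \cite{AL}.
\end{remark}

\subsection{The change under localization}

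\begin{notation}
Fix a prime $P$ and let $f$ be one of $\mu,\frk,\beta_i,\chi_i$. For a finitely
generated $R$-module $M$, put
\[
\delta(M)=|f(M)-f(M_P)|,
\]
where $f(M_P)$ is computed over $R_P$.
\end{notation}

The ingredients of the next lemma are known; see \cite[Lemma~2.1]{PT} and
\cite[Proposition~3.1]{DSPY}. We include their short proofs.

\begin{lemma}\label{additive}
For finitely generated $R$-modules $M$ and $M'$, we have
$\delta(M\oplus M')=\delta(M)+\delta(M')$.
\end{lemma}

\begin{proof}
It is enough to check that $f$ is additive over every Noetherian local ring,
and that $f(M)-f(M_P)$ is either always nonnegative or always nonpositive.

\emph{Free rank.} A free summand stays one after localization, so
$\frk(M)\leq\frk(M_P)$. For additivity, write $M=R^{\oplus a}\oplus N$ and
$M'=R^{\oplus a'}\oplus N'$ with $a$ and $a'$ maximal. Every map from $N$ or
$N'$ to $R$ has image in $\fm$, since otherwise it would split. A surjection
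$M\oplus M'\to R^{\oplus b}$ thus induces a surjection $k^{a+a'}\to k^b$.
Hence $\frk(M\oplus M')=a+a'$.

\emph{The other invariants.} The functions $\mu=\beta_0$, $\beta_i$ and
$\chi_i$ are additive because $\Tor$ is. Let $(L_\bullet,\partial)$ be the
minimal free resolution of $M$, let $\kappa$ be the residue field of $R_P$, and
let $\rho_j$ be the rank of
$\partial_j\otimes\kappa\colon L_j\otimes\kappa\to L_{j-1}\otimes\kappa$, with
$\rho_0=0$. The complex $L_\bullet\otimes\kappa$ has terms of dimension
$\beta_j(M)$ and homology $\Tor^{R_P}_j(M_P,\kappa)$. Therefore
\begin{equation}\label{ranks}
\beta_i(M)-\beta_i(M_P)=\rho_i+\rho_{i+1}\geq 0
\qquad\text{and}\qquad
\chi_i(M)-\chi_i(M_P)=\rho_{i+1}\geq0,
\end{equation}
where the second formula is the alternating sum of instances of the first.
\end{proof}

\subsection{The equimultiplicity theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
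Put $\delta_e=\delta(R^{1/p^e})=|\nu_e(R)-\nu_e(R_P)|$, so that
\[
|\nu(R)-\nu(R_P)|=\lim_{e\to\infty}\frac{\delta_e}{r^e}.
\]
Thus (2) implies (1). Conversely, $\delta$ is nonnegative and additive, so
Lemma~\ref{summands} gives $\delta_{e+n+t}\geq r^e\delta_t$ for all
$e,t\geq0$. Dividing by $r^{e+n+t}$ and letting $e\to\infty$, we obtain
\[
|\nu(R)-\nu(R_P)|\geq\frac{|\nu_t(R)-\nu_t(R_P)|}{r^{n+t}}
\qquad\text{for every }t\geq0.
\]
Hence (1) implies (2).
\end{proof}

\subsection{Frobenius Euler characteristic and regularity}

We finish by specializing to the generic point, as in \cite{PS}.

\begin{proof}[Proof of Theorem~\ref{regular}]
Take $P=(0)$. Over the field $R_P=K$ we have $\chi_i(K^{1/p^e})=(-1)^ir^e$, so
(2) and (4) are equivalent by Theorem~\ref{main}. Theorem~\ref{Kunz} shows
that (1) implies (2), and (2) clearly implies (3).

Suppose that (3) holds for some $e\geq1$, and apply \eqref{ranks} to
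$M=R^{1/p^e}$. Then $\rho_{i+1}=0$, that is, $\partial_{i+1}\otimes K=0$.
Since $\partial_{i+1}$ is a map of free modules over a domain, it is zero, and
so $M$ has finite projective dimension. A sequence in $\fm$ is regular on $M$
exactly when its $p^e$th powers form a regular sequence on $R$, so
$\depth M=\depth R$. By the Auslander--Buchsbaum formula $M$ is free, and $R$
is regular by Theorem~\ref{Kunz}.
\end{proof}

\end{document}
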